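# Three characteristic system sizes of avalanche statistics at high disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the breaking bursts of an equal load sharing fiber bundle depend on the number $N$ of fibers, when fiber strength follows a power law of exponent $0<\mu<1$ up to a cutoff $\varepsilon_{max}$. Simulations have indicated that the burst statistics changes at a single system size $N_c\sim\varepsilon_{max}^{\mu}$. We derive an exact expression for the burst size distribution at finite $N$ and prove that, at high disorder, the change consists of three separate transitions. At $N\sim N_c$ the catastrophic avalanche starts to grow, while the size distribution of its precursors is unaffected. The tail of this distribution departs from its infinite cutoff form at the sharp threshold $N_c\ln N_c$. The power law of exponent $5/2$ emerges only beyond $N_c(\ln N_c)^{3/2}$. We obtain the scaling function of each transition, including the finite size cutoff of the $5/2$ law in terms of Airy functions.

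## I. Introduction

Slowly loaded heterogeneous materials break in bursts, which can be recorded acoustically and used to anticipate collapse. Experiments show that such forecasts improve with the amount of disorder [1]. Since laboratory specimens are small, it matters how large a strongly disordered sample must be before its bursts carry a signature of the approaching failure.

The fiber bundle model with equal load sharing [2] is the standard setting for this question. Hemmer and Hansen obtained its burst size distribution in the limit of infinitely many fibers, and found the exponent $5/2$ when the constitutive curve has a quadratic maximum [3]. The exponent is $3/2$ for bursts recorded close to that maximum [4], and also for an untruncated fat tailed strength distribution, where it is accompanied by an exponential cutoff [5,6]. For finite bundles, Daniels and Skyrme described the maximum load by Brownian motion with a parabolic drift [7].

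Kádár and Kun [8] simulated bundles with a truncated fat tail. Small bundles behaved as if the cutoff were infinite, whereas large ones developed a second power law of exponent $5/2$. From a data collapse of the mean catastrophic avalanche they concluded that the two regimes are separated by $N_c\sim\varepsilon_{max}^{\mu}$, the size that also governs the strength of the bundle [9]. Later work located the onset of acceleration by record statistics [10], and estimated $N_c$ by replacing the ordered thresholds with their typical values [11]. To our knowledge, the size dependence of the burst distribution itself has not been derived.

Here we solve this problem, starting from an exact finite size formula, Eq. (6). We prove the data collapse of Ref. [8], but show that $N_c$ is not the size at which the burst distribution changes. For all burst sizes up to a power of $N$, the infinite cutoff form persists until $N=N_c\ln N_c$ [Eqs. (19) and (20)]. The $5/2$ law requires a size of order $N_c(\ln N_c)^{3/2}$ [Eqs. (25) and (32)].

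## II. Bundle with truncated power law disorder

The bundle consists of $N$ brittle fibers of unit stiffness. Their breaking thresholds are independent, with distribution function $P$ given by

$$
1-P(\varepsilon)=\frac{\varepsilon^{-\mu}-\varepsilon_{max}^{-\mu}}{1-\varepsilon_{max}^{-\mu}},\qquad 1\le\varepsilon\le\varepsilon_{max}. \tag{1}
$$

The exponent $0<\mu<1$ is fixed throughout, and $\nu=1-\mu$. The response is quasi-brittle when $\lambda=\varepsilon_{max}\nu^{1/\mu}$ exceeds 1 [8]. We define

$$
N_c=\varepsilon_{max}^{\mu}-1=\frac{\lambda^\mu}{\nu}-1,\qquad s=\frac{N}{N_c},\qquad k_c=\frac{\mu s}{\nu},\qquad \ell=\Big(\frac{\mu s}{\nu^2}\Big)^{2/3}. \tag{2}
$$

Here $k_c$ is the mean number of intact fibers at the maximum of the constitutive curve, and $k_c<N$ is equivalent to $\lambda>1$. An infinite cutoff corresponds to $s=0$.

Order the thresholds from the strongest, $\varepsilon_1>\dots>\varepsilon_N$, and put $\Gamma_n=N[1-P(\varepsilon_n)]$. The $\Gamma_n$ are ordered uniform points of $(0,N)$, and $y_n=s+\Gamma_n$ is proportional to $\varepsilon_n^{-\mu}$. With $n$ fibers intact, the next breaking requires the force $n\varepsilon_n$. Quasi-static loading therefore comes to rest at $n$ intact fibers exactly when

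$$
y_j>y_n\,(j/n)^{\mu}\quad\text{for all } j>n. \tag{3}
$$

We call such a state $n$ stable. Bursts connect consecutive stable states, and the smallest stable $n$ is the size $\Delta_c$ of the catastrophic avalanche.

Let $P_n(\Delta)$ be the probability of a burst from $n$ to $k=n-\Delta\ge1$. The mean number of precursory bursts of size $\Delta$ in one sample is $D(\Delta)=\sum_nP_n(\Delta)$.

Below, $C$ and $c$ are positive constants that depend only on fixed parameters, $u_+=\max(u,0)$, and $\simeq$ means that a ratio tends to 1. Limits are taken along arbitrary sequences, so they are uniform in the stated ranges. We use the binomial Chernoff bound

$$
\mathrm{Prob}(|\Gamma_n-n|>u)\le2e^{-u^2/[2(n+u)]} \tag{4}
$$

and the functions

$$
\begin{gathered}
I(a)=a-1-\ln a,\qquad \kappa_j=\frac{j^je^{-j}}{j!},\qquad \phi(\delta)=\frac{(1+\delta)^\mu-1}{\mu\delta},\\
B(\Delta)=\frac{(\mu\Delta)^{\Delta-1}e^{-\mu\Delta}}{\Delta!}=\frac{\kappa_\Delta}{\mu\Delta}\,e^{-\Delta/\Delta^*},\qquad \Delta^*=\frac1{I(\mu)}.
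\end{gathered} \tag{5}
$$

The sequence $\kappa_j$ decreases from $\kappa_0=1$, while $\sqrt j\,\kappa_j$ increases to $(2\pi)^{-1/2}$. Hence $1\le\kappa_k/\kappa_n\le\sqrt{n/k}$. Since $\phi(\delta)=\int_0^1(1+u\delta)^{-\nu}du$, the function $\phi$ decreases, and Jensen's inequality gives $1\le1/\phi(\delta)\le1+\nu\delta/2$.

## III. Breaking bursts of finite bundles

### A. Exact burst probability

Condition on $y_n=y=s+\Gamma$. The $n-1$ stronger fibers are then independent uniform points of $(s,y)$. The $m=N-n$ weaker ones are independent uniform points of $(y,s+N)$. The stability of $n$ involves only the weaker group, and we denote its conditional probability by $S$.

The size of the burst involves only the stronger group. It equals $\Delta$ when $y_k<\rho y$, with $\rho=(k/n)^\mu$, and $y_j>y(j/n)^\mu$ for $k<j<n$. Substituting $y_j=y(w_j/n)^\mu$, the probability of this event becomes

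$$
\frac{(n-1)!}{\Gamma^{n-1}}\,\frac{(\rho y-s)_+^k}{k!}\int_\Pi\prod_{k<j<n}\frac{\mu y}{n}\Big(\frac{w_j}{n}\Big)^{-\nu}dw_j ,
$$

where $\Pi=\{w_{k+1}<\dots<w_{n-1}<n,\ w_j>j\}$.

A parking function is a sequence of positive integers whose $i$th smallest entry is at most $i$. There are $\Delta^{\Delta-2}$ of length $\Delta-1$ [12]. The conditions $w_j>j$ say precisely that the integers $\lceil n-w_j\rceil$ form such a sequence. Therefore $\Pi$ has volume $\Delta^{\Delta-1}/\Delta!$.

Let $Q$ be the average of $\prod_j(j/w_j)^\nu$ over $\Pi$. Using $(k/n)^k\prod_{k<j<n}(j/n)=e^{-\Delta}\kappa_k/\kappa_n$ to collect the remaining factors, we obtain

$$
\boxed{P_n(\Delta)=B(\Delta)\Big(\frac{\kappa_k}{\kappa_n}\Big)^{\mu}Q\,\langle SW\rangle} \tag{6}
$$

for every $N$ and $\varepsilon_{max}$. The average is over $\Gamma=\Gamma_n$, and

$$
W=\Big(\frac y\Gamma\Big)^{n-1}\Big(1-\frac{s}{\rho y}\Big)_+^k=\Big(\frac a\mu\Big)^{\Delta-1}\big[1-(a-\mu)\,\delta\,\phi(\delta)\big]_+^k . \tag{7}
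$$

Here $\delta=\Delta/k$, and $a=\mu y/\Gamma$ is the mean number of fibers triggered by one breaking at strain $\varepsilon_n$. For $s=0$ we have $W=1$. In that case the derivation also covers $k=0$ and gives $\mathrm{Prob}(\Delta_c=n)$.

To evaluate $Q$, put $A=\sum_j(w_j-j)$, so that $\langle e^{-\nu A/k}\rangle\le Q\le\langle e^{-\nu A/n}\rangle$. The sum $A$ differs by less than $\Delta$ from the total displacement of a uniformly random parking function. Flajolet, Poblete and Viola [13] proved that this displacement, divided by $\Delta^{3/2}$, converges in distribution and in all moments to the area $\mathcal A$ of a standard Brownian excursion. Jensen's inequality thus gives

$$
e^{-C\Delta^{3/2}/k}\le Q\le1 . \tag{8}
$$

If $s\to\infty$ with $n\simeq k_c$ and $\Delta/\ell\to z>0$, then $\nu\Delta^{3/2}/k\to z^{3/2}$, and

$$
Q\to L(z)=\big\langle e^{-z^{3/2}\mathcal A}\big\rangle=\sqrt{2\pi}\,z^{3/2}\sum_{j\ge1}e^{-2^{-1/3}\zeta_jz}. \tag{9}
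$$

The series is the known Laplace transform of $\mathcal A$ [14], with $-\zeta_j$ the zeros of the Airy function $\mathrm{Ai}$.

### B. Stability of a state

We keep $y_n=y$ fixed and write the weaker fibers as $y(1+t_i/n)^\mu$. Let $Y(t)$ count the $t_i\le t$. Until it saturates at $m$, the mean of $Y(t)$ is

$$
\Lambda(t)=\hat a\,t\,\phi(t/n),\qquad \hat a=\frac{\mu y}{n}\,\frac{N-n}{N-\Gamma}. \tag{10}
$$

Let $\tau$ be the largest $t\ge0$ with $Y(t)\ge t$. Then $Y(\tau)=\tau\le m$, and Eq. (3) is equivalent to $\tau=0$.

Assume $\Lambda(m)<m$, which holds in particular for $\hat a\le1$ and $m\ge1$. For independent points, $Y(t)/\Lambda(t)$ is a martingale in reversed time [15]. Run it down from $t=m$ and stop it at $\tau$. The stopped process is bounded by $m/\Lambda(m)$, and it ends at zero if $\tau=0$. Optional stopping gives $\langle\tau/\Lambda(\tau);\,\tau>0\rangle=1$, that is,

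$$
S=\Big\langle\frac1{\phi(\tau/n)}\Big\rangle-\hat a . \tag{11}
$$

This extends to a curved boundary the classical result $S=1-\hat a$ of Daniels [2].

The event $\tau\ge t$ forces the martingale to reach $t/\Lambda(t)$ at some time not smaller than $t$. Apply Doob's inequality to its exponential, and bound the binomial generating function by the Poisson one. For $\Lambda(t)<t$ this yields

$$
\mathrm{Prob}(\tau\ge t)\le e^{-tI(\Lambda(t)/t)} . \tag{12}
$$

For $\hat a\le1$ we have $I(\Lambda(t)/t)\ge c\min(1,t^2/n^2)$, so $\langle\tau\rangle\le Cn^{2/3}$. Moreover, at fixed $n$ and $m$, increasing $\hat a$ lowers the $t_i$ stochastically and hence lowers $S$. It follows that in all cases

$$
(1-\hat a)_+\le S\le(1-\hat a)_++Cn^{-1/3}. \tag{13}
$$

Near the critical point both terms of the upper bound matter. Let $s\to\infty$ with $n\simeq k_c$, $m\ge cn$ and $(1-\hat a)\ell^{1/2}\to\theta$. Since $\ell\ll m$, the functional central limit theorem shows that $\ell^{-1/2}[\ell t-Y(\ell t)]$ converges to $X(t)+\theta t+t^2/2$, where $X$ is standard Brownian motion.

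Let $\tau_\theta$ be the last zero of the limit. Time inversion turns it into a first passage time, so the path almost surely takes negative values just before it. Together with Eq. (12), this gives $\tau/\ell\to\tau_\theta$ in distribution and in all moments. Expanding Eq. (11), we find

$$
\ell^{1/2}S\to H(\theta)=\theta+\tfrac12\langle\tau_\theta\rangle , \tag{14}
$$

and Eq. (13) implies $\theta_+\le H(\theta)\le\theta_++C$.

To compute $H$, start the limiting path at height $u>0$, and let $\tau_{\theta,u}$ be its last zero, or 0 if there is none. Then $1/\tau_{\theta,u}$ is the first zero of $\tilde X(r)+ur+\theta+1/(2r)$, where $\tilde X(r)=rX(1/r)$ is again a Brownian motion. The density $e^{-2u[\tilde X(r)+ur]}$ gives $\tilde X$ the drift $-2u$, under which this zero is certain to occur. Hence $\langle e^{2u\theta+u\tau_{\theta,u}};\,\tau_{\theta,u}>0\rangle=1$, or

$$
\mathrm{Prob}(\tau_{\theta,u}=0)=\langle e^{u\tau_{\theta,u}}\rangle-e^{-2u\theta}.
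$$

By dominated convergence, the derivative of this survival probability at $u=0$ is $2H(\theta)$.

For the path $u+X(t)+2rt+t^2$, the same derivative is known [16] to equal

$$
\frac{e^{2r^3/3}}{4^{1/3}\pi}\int_{-\infty}^\infty\frac{e^{-irv}\,dv}{\mathrm{Ai}(2^{-1/3}iv)} .
$$

Brownian scaling sets $r=2^{-2/3}\theta$ and multiplies the derivative by $2^{-1/3}$, so that

$$
H(\theta)=\frac{e^{\theta^3/6}}{2^{4/3}\pi}\int_{-\infty}^{\infty}\frac{e^{-i\theta\omega}\,d\omega}{\mathrm{Ai}(2^{1/3}i\omega)} . \tag{15}
$$

### C. Bursts far from failure

Let $N\to\infty$ and choose any $n_1\gg\Delta(s+\Delta)$. For $n>n_1$, both $Q$ and $\kappa_k/\kappa_n$ tend to 1. When $\Gamma_n\ge n/2$ we have $(a-\mu)\Delta\to0$, so $W\to1$ as well. The opposite event has probability at most $2e^{-cn}\ll B(\Delta)$.

Thus $P_n(\Delta)=B(\Delta)[\langle S\rangle+o(1)]$. If $N-n\ge cN$, then $\hat a\to\mu$ in probability, and Eq. (13) gives $\langle S\rangle\to\nu$. Summing over $n$,

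$$
\sum_{n>n_1}P_n(\Delta)=B(\Delta)\,[\nu N+o(N)+O(n_1)] . \tag{16}
$$

The leading term $\nu NB(\Delta)$ is the infinite cutoff law of Refs. [5,6].

The remaining bursts obey a simple bound. A bundle with a finite cutoff is an infinite cutoff bundle conditioned on having no threshold above $\varepsilon_{max}$. This condition has probability $(1+1/N_c)^{-N}\ge e^{-s}$, so it increases no probability by more than a factor $e^s$. Equation (6) at $s=0$ therefore implies, for arbitrary $n_1$ and $s$,

$$
\sum_{n\le n_1}P_n(\Delta)\le2e^{s}n_1B(\Delta),\qquad \mathrm{Prob}(\Delta_c=n)\le e^sB(n)\,\kappa_n^{-\mu}. \tag{17}
$$

## IV. Characteristic system sizes

### A. Growth of the catastrophic avalanche

By Eq. (3), $\Delta_c$ is the index minimizing $(s+\Gamma_n)/n^\mu$. Let $N\to\infty$ with $s$ tending to a finite limit. Any finite number of the $\Gamma_n$ converge to the points $T_n$ of a unit rate Poisson process, and Eq. (17) gives $\Delta_c$ a uniformly exponential tail. Hence $\Delta_c$ converges in distribution and in all moments to $K(s)$, where

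$$
K(s)=\arg\min_{n\ge1}\frac{s+T_n}{n^\mu},\qquad \langle\Delta_c\rangle\to f(s)=\langle K(s)\rangle . \tag{18}
$$

This proves the collapse observed in Ref. [8] and identifies its master curve.

The plateau $f(0)$ is finite, but it is not due to the strongest fiber alone. The event $K(0)=1$ requires $T_1/T_2<2^{-\mu}$, which has probability $2^{-\mu}$.

For large $s$, the law of large numbers gives $K/s\to\mu/\nu$, the minimizer of $(1+u)/u^\mu$. If $K\ge j=\lceil s\rceil$, then $K^\nu\le j^{-\mu}(s+T_j)\sup_{n\ge j}(n/T_n)$. Doob's inequality for the reversed submartingale $n/T_n$ then bounds the second moment of $K/s$. Consequently $f(s)\simeq\mu s/\nu$.

### B. Departure from the infinite cutoff statistics

The precursors do not change at $N\sim N_c$. Fix $0<\eta<1$ and take $n_1=N^{3\eta/4}$ in Eqs. (16) and (17). As $N\to\infty$, we obtain

$$
D(\Delta)\simeq\nu NB(\Delta)\qquad\text{for } s\le(1-\eta)\ln N,\quad \Delta\le N^{\eta/3}. \tag{19}
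$$

This covers all $N\le(1-\eta)N_c\ln N_c$, up to sizes at which the catastrophic avalanche already grows linearly with $N$.

We now show that this threshold is sharp. For $N_c\to\infty$, $s\to\infty$ and $\Delta/s\to x\in(0,\infty)$, we prove

$$
\boxed{D(\Delta)=B(\Delta)\Big[\nu N\,(1+o(1))+e^{sG(x)+o(s)}\Big]} \tag{20}
$$

with a function $G$ that increases from 0 to 1. It is given parametrically by

$$
x=\frac{\mu b\,(b-\alpha)}{\alpha(\alpha-\mu)^\mu(b-\mu)^{2-\mu}},\qquad
G=1-\frac b\alpha\Big(\frac{\alpha-\mu}{b-\mu}\Big)^{\nu}+x\,[I(\mu)-I(\alpha)], \tag{21}
$$

where $\mu<\alpha<1$, and $b>1$ solves $I(b)=I(\alpha)$.

The density of $\Gamma_n$ is $\beta\,\Gamma^{n-1}e^{-\Gamma}/(n-1)!$, with

$$
\beta=\frac{(N-\Gamma)^me^{-(N-\Gamma)}}{m!\,\kappa_N}\le\frac{\kappa_m}{\kappa_N}\le C\sqrt n .
$$

Inserting it in Eq. (6) gives

$$
\langle SW\rangle=n\kappa_n\int_{s/\rho<y<s+N}\beta S\,e^{g}\,\frac{dy}{y},\qquad
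g=s+k\ln\Big(1-\frac s{\rho y}\Big)-nI\Big(\frac yn\Big). \tag{22}
$$

We maximize $g$ over real $k>0$ and $y>s/\rho$, at fixed $s$ and $\Delta$. In terms of $\alpha=\mu y/n$ and $b=\mu\rho y/(\rho y-s)>\mu$, the conditions $\partial_yg=\partial_kg=0$ read

$$
k(b-\mu)=n(\alpha-\mu),\qquad \ln(\alpha/b)+(b-\mu)(1-k/n)=0 .
$$

The first gives $k/n=(\alpha-\mu)/(b-\mu)$ and $\mu<\alpha<b$. The second then becomes $I(b)=I(\alpha)$, so that $\alpha<1<b$. Dividing $\Delta=n-k$ by $s=\rho y(1-\mu/b)$ yields the first relation of Eq. (21).

In that relation $\partial_\alpha\ln x<0$, while

$$
\partial_b\ln x>\frac1b-\frac{\nu}{b-\mu}=\frac{\mu(b-1)}{b(b-\mu)}>0 .
$$

Since $b$ decreases with $\alpha$, the value of $x$ decreases from $\infty$ to 0 as $\alpha$ goes from $\mu$ to 1. Each $x$ thus has exactly one stationary point.

At this point $\partial_sg=1-(b/\alpha)(k/n)^\nu$ and $\partial_\Delta g=I(\mu)-I(\alpha)$. As $g$ is homogeneous of degree one in $(s,\Delta,k,y)$, Euler's relation gives $g=sG(x)$, and

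$$
G'(x)=I(\mu)-I(\alpha)\in\big(0,I(\mu)\big). \tag{23}
$$

The limits $\alpha\to1$ and $\alpha\to\mu$ in Eq. (21) give $G(0)=0$ and $G(\infty)=1$.

The stationary point is the global maximum, because every set $\{g\ge c>0\}$ is compact. Indeed, on this set $nI(y/n)\le s$. This bounds $y$ when $k$ is bounded, and it excludes $k\to0$, where $y>s/\rho$ diverges. For $k\to\infty$ it forces $y/n\to1$, so that $g\le s-ks/(\rho y)\to0$. Finally, $g\to-\infty$ as $\rho y\to s$.

For $1\le s\le n_1$ and $n\le n_1$, use $g\le sG$ when $y\le6n_1$, and $g\le s-y/2$ beyond. Equations (6) and (22) then give, for every $\Delta$,

$$
\sum_{n\le n_1}P_n(\Delta)\le Cn_1^3\,B(\Delta)\,e^{sG(\Delta/s)} . \tag{24}
$$

For a matching lower bound, keep the integer $k$ nearest to the maximizer and a unit interval of $y$ around it. There $n$ and $y$ are of order $s\ll N$, so $\beta=e^{o(s)}$. Also $Q\ge e^{-C\sqrt s}$ by Eq. (8), and $S\ge1-\alpha-o(1)$ by Eq. (13). This single term contributes $B(\Delta)e^{sG(x)+o(s)}$. Choosing $n_1=s^3$ and adding Eq. (16) completes the proof of Eq. (20).

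Now suppose $s\ge(1+\eta)\ln N_c$, and choose $x$ with $G(x)>1/(1+\eta)$. At $\Delta\simeq xs$, the second term of Eq. (20) exceeds the first by at least a power of $N_c$. Together with Eq. (19), this identifies

$$
N_1=N_c\ln N_c
$$

as a sharp threshold, with a prefactor independent of $\mu$. At $N=\sigma N_1$ with $\sigma>1$, the excess sets in at the burst size determined by $G(\Delta/s)=1/\sigma$.

### C. Emergence of the 5/2 power law

Just above $N_1$, the excess bursts are exponentially rare in $s$ and do not form a power law. To describe larger bundles, fix $\lambda_0>1$ and $Z>0$. Let $s\to\infty$ with $\lambda\ge\lambda_0$, $\Delta\le Z\ell$ and $N_c+\Delta\to\infty$. We prove that

$$
\boxed{D(\Delta)\simeq\nu NB(\Delta)+\frac{\ell^{3/2}}{\sqrt{2\pi}}\,\Delta^{-5/2}\,\Phi\Big(\frac\Delta\ell\Big)} \tag{25}
$$

with the parameter free cutoff function

$$
\Phi(z)=z\,L(z)\,e^{-z^3/24}\int_{-\infty}^{\infty}H(\theta)\,e^{-z(\theta-z/2)^2/2}\,d\theta . \tag{26}
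$$

Here $L$ and $H$ are given by Eqs. (9) and (15). The bounds $\theta_+\le H\le\theta_++C$ imply

$$
\Phi(0^+)=1,\qquad \Phi(z)\simeq\pi z^3e^{-z^3/24-2^{-1/3}\zeta_1z}\quad(z\to\infty). \tag{27}
$$

If $\Delta$ stays bounded, then $N_c\to\infty$. In this case Eq. (25) follows from Eq. (16) with $n_1=\sqrt{sN}$ and $P_n\le1$. We may therefore assume $\Delta\to\infty$.

By Eq. (7), $BW=\kappa_\Delta e^{-\Delta\psi}/(a\Delta)$, where

$$
\psi=I(a)-(a-\mu)-\delta^{-1}\ln[1-(a-\mu)\delta\phi(\delta)] .
$$

For bounded $a$ we have $\psi=I(a)+O(\delta)$. Expanding around $a=1$ and $\delta=0$ gives

$$
\psi=\tfrac12\big(1-a-\tfrac12\nu\delta\big)^2+\tfrac1{24}\nu^2\delta^2+O(|1-a|^3+\delta^3). \tag{28}
$$

Consequently $\psi\ge c[(1-a)^2+\delta^2]$ for $\mu\le a\le2$ and sufficiently small $\delta$.

Take $\Delta\le x_0s$, with $x_0$ a small constant, and fix $\eta>0$ such that $(1+2\eta)k_c\le N$. We split the sum over $n$ into three ranges.

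(i) For $n<k_c/2$, stability requires $y_n/n^\mu<y_j/j^\mu$ at $j=\lfloor k_c\rfloor$. The function $(s+n)/n^\mu$ has its minimum at $k_c$, and it is larger by a fixed factor for $n<k_c/2$. Hence $\Gamma_n$ or $\Gamma_j$ must deviate from its index by at least $cs$, and Eq. (4) gives $P_n\le Ce^{-cs}$.

For $n\ge k_c/2$ we discard the events $|\Gamma_n-n|>n^{3/5}$. Their probabilities sum to at most $Ce^{-cs^{1/5}}$. In the remaining cases $a\le2$, and

$$
1-a=\nu\,\frac{n-k_c}{n}+O(n^{-2/5}). \tag{29}
$$

(ii) For $n>(1+\eta)k_c$, Eq. (29) gives $\psi\ge c$, so each $n$ contributes at most $Ce^{-c\Delta}$.

(iii) For $k_c/2\le n\le(1+\eta)k_c$, Eq. (29) also holds for $\hat a$, and its error is $o(\ell^{-1/2})$. Write $n=k_c+\ell\theta$ and $z=\Delta/\ell$, so that $\nu(n-k_c)/n=\ell^{-1/2}\theta k_c/n$. By Eq. (13) and the lower bound on $\psi$, each $n$ contributes at most

$$
C\Delta^{-3/2}\ell^{-1/2}(1+|\theta|)\,e^{-c(z\theta^2+z^3)} . \tag{30}
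$$

Adding the three ranges gives

$$
\sum_{n\le n_1}P_n(\Delta)\le C\ell^{3/2}\Delta^{-5/2}e^{-cz^3}+Cn_1e^{-c\Delta}+Ce^{-cs^{1/5}} . \tag{31}
$$

Now let $\Delta\le Z\ell$ and $n_1=s\Delta^3$. The last two terms of Eq. (31) are then $o(\ell^{3/2}\Delta^{-5/2})$, and so is the error $n_1B(\Delta)$ in Eq. (16). It remains to evaluate range (iii). Passing to a subsequence, we may assume that $z$ converges.

If the limit of $z$ is positive, Eqs. (9), (14) and (28) give, at fixed $\theta$,

$$
P_n(\Delta)\simeq\frac{\Delta^{-3/2}\ell^{-1/2}}{\sqrt{2\pi}}\,H(\theta)L(z)\,e^{-z(\theta-z/2)^2/2-z^3/24}.
$$

The bound (30) justifies replacing $\sum_n$ by $\ell\int d\theta$, which produces Eq. (26).

If $z\to0$, we hold $v=\theta\sqrt z$ fixed instead. Then $Q\to1$ and $\Delta\psi\to v^2/2$, while $\Delta^{1/2}S\to v_+$ by Eq. (13). The bound (30) again provides domination. The sum is asymptotic to

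$$
\frac{\ell^{3/2}\Delta^{-5/2}}{\sqrt{2\pi}}\int_0^\infty ve^{-v^2/2}\,dv ,
$$

which agrees with $\Phi(0^+)=1$. This proves Eq. (25).

The first term of Eq. (25) has weight $N$, but the second only has weight $s=N/N_c$. For large $N_c$, the $5/2$ law therefore overtakes the first term at the burst size $\Delta_0$ given by the larger root of

$$
e^{\Delta_0/\Delta^*}=\frac{\nu^3}{\mu^2}N_c\,\Delta_0,\qquad\text{so that}\quad\Delta_0\simeq\Delta^*\ln N_c .
$$

The power law holds in the window $\Delta_0\ll\Delta\ll\ell$. This window is open only for $N\gg N_2$, where

$$
\boxed{N_2=\frac{\nu^2}{\mu}N_c\,\Delta_0^{3/2}\simeq\frac{\nu^2}{\mu}\,N_c\,(\Delta^*\ln N_c)^{3/2}} \tag{32}
$$

### D. Largest precursors of a single sample

The size $N_2$ also decides whether one sample reveals the finite cutoff through its largest precursors. Fix $\gamma>1$ and put $\Delta_1=\gamma\Delta^*\ln N$. Since $N\sum_{\Delta>\Delta_1}B(\Delta)\to0$, an infinite cutoff bundle typically has no burst this large.

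Let $N,N_c\to\infty$ with $\Delta_1/\ell\to z_1\in[0,\infty]$. We show that the mean number of such bursts satisfies

$$
\sum_{\Delta>\Delta_1}D(\Delta)\to\frac1{\sqrt{2\pi}}\int_{z_1}^\infty z^{-5/2}\Phi(z)\,dz . \tag{33}
$$

For $z_1=0$ both sides diverge, by Eq. (25). For $z_1>0$ we have $s=O((\ln N)^{3/2})$. If $s\le\frac12(\gamma-1)\ln N$, then $z_1=\infty$, and the sum tends to zero by Eq. (17) with $n_1=N$.

We may thus assume $s\ge c\ln N$. Equation (17) still removes the sizes $\Delta>(\ln N)^2$. For the other sizes take $n_1=(\ln N)^5$, so that Eq. (16) removes the states $n>n_1$. Three ranges of $\Delta>\Delta_1$ remain:

- Sizes $\Delta>x_0s$ are negligible by Eq. (24), because $xI(\mu)-G(x)$ is positive and increasing by Eq. (23).
- Sizes $Z\ell<\Delta\le x_0s$ contribute at most $Ce^{-cZ^3}+o(1)$ for $Z\ge1$, by Eq. (31).
- Sizes $\Delta\le Z\ell$ give a Riemann sum for the integral, by Eq. (25).

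Letting $Z\to\infty$ proves Eq. (33).

For $N\ll N_2$ we have $z_1=\infty$, so with probability tending to one no precursor exceeds $\Delta_1$. For $N\gg N_2$ we have $z_1=0$, and the mean number of such precursors diverges.

## V. Discussion

We obtained the burst probabilities of a finite bundle with truncated power law disorder exactly, and derived their size dependence. At high disorder, the single crossover proposed in Ref. [8] separates into three:

| System size | What changes | Scaling function |
|---|---|---|
| $N_c$ | The catastrophic avalanche starts to grow | $f$, Eq. (18) |
| $N_1=N_c\ln N_c$ | Rare large precursors exceed the infinite cutoff law | $G$, Eq. (21) |
| $N_2\propto N_c(\ln N_c)^{3/2}$ | The $5/2$ law emerges and single samples contain the excess bursts | $\Phi$, Eq. (26) |

Although the scales differ only by logarithmic factors, they can be far apart. For the parameters $\mu=0.8$ and $\lambda=500$ of Ref. [8], our formulas give $N_c\approx720$, $N_1\approx4.7\times10^3$ and $\Delta_0\approx350$. The first expression of Eq. (32) then gives $N_2\approx2\times10^5$. The simulations of Ref. [8] found the second power law developing above $N\approx10^5$. This is of the order of $N_2$, and more than a hundred times $N_c$. Since the formulas are asymptotic, the comparison concerns orders of magnitude only.

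The window of width $\ell\propto s^{2/3}$ and the function $H$ belong to the established theory of Brownian motion with a parabolic drift [7,16]. Cutoff functions built on the excursion area are known for the components of critical random graphs [17], and a spectral cutoff function was recently obtained for avalanches of a saturating branching process [18]. To our knowledge, the burst formula (6), the functions $G$ and $\Phi$, and the sizes $N_1$ and $N_2$ are new.

For failure forecasting, the range $N_c\ll N\ll N_2$ is particularly unfavorable. A specimen of this size ends in a large catastrophic avalanche, yet none of its precursors exceeds the scale $\Delta^*\ln N$ of a bundle without a critical point. The size of the final event is therefore not a sufficient test of whether a specimen is large enough to reproduce the precursor statistics of a macroscopic system.

Our proofs assume equal load sharing, a fixed exponent $\mu$ and the distribution (1). We expect $\Phi$ to apply to any constitutive curve with a quadratic maximum, but have not proved this. The joint limit $\mu\to1$ and the case of localized load sharing remain open.
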